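\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pf}{\noindent {\it Proof:} }

\begin{document}

\title[The optimal bound on root multiplicities]{The Optimal Bound on Root Multiplicities for the Kac-Moody Algebra of the Equitable Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: equitable basis, Kac-Moody algebra, root multiplicity, binary quadratic form
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}: 17B67, 11F50}


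\begin{abstract}
The equitable basis for $\mathfrak{sl}_2$ is a set of simple roots for the rank 3 hyperbolic Kac-Moody Lie algebra $\g$ whose Cartan matrix has every off-diagonal entry equal to $-2$. Benkart and Terwilliger identified the roots of $\g$ of norm $2$ and $0$ and showed that they have multiplicity 1. We determine the largest multiplicity at every norm. At norm $-2D$ it is
$$c(D)=\sum_{j\ge 1}p_2\Big(\frac{3D+4-j^2}{12}\Big)\ \sim\ \frac{e^{\pi\sqrt{D/3}}}{3D},$$
where $p_2$ counts partitions in two colors. The exponent is smaller than the one in Frenkel's bound by a factor of $\sqrt2$. A root of negative norm has multiplicity $c(D)$ exactly when an associated binary quadratic form represents $\pm1$. Otherwise its multiplicity is at most $\frac{14}{15}c(D)$, and this constant is best possible. It follows that the norm $-2D<0$ determines the multiplicity if and only if $D$ is one of $3,4,7,8,11,19,43,67,163$.
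\end{abstract}

\maketitle

\section{Introduction}

Our aim in this article is to find the best bound, in terms of the norm, for the root multiplicities of the Kac-Moody Lie algebra $\g$ with Cartan matrix
\begin{equation}\label{eq:CM}
\mathcal A=\left[\begin{array}{rrr} 2&-2&-2\\ -2&2&-2\\ -2&-2&2\end{array}\right].
\end{equation}
This is the Gram matrix of the equitable basis $\{x,y,z\}$ of $\mathfrak{sl}_2$ for the trace form. Benkart and Terwilliger \cite{BT} took $x,y,z$ as the simple roots of $\g$. They described the real and isotropic roots through an action of the modular group, and proved that the isotropic roots, like the real ones, have multiplicity 1. We treat all the remaining roots.

Bounding the multiplicities of a hyperbolic algebra is an old problem (see the survey \cite{CFL}). For a symmetric algebra of rank 3, Frenkel's conjecture \cite{F} asserts that a root $u$ of norm $(u,u)=-2D$ has multiplicity at most the partition number $p(D+1)$. For the Feingold-Frenkel algebra $\mathcal F$ of \cite{FF}, a weaker bound was obtained by Niemann \cite{N} and studied with the circle method by Kim and Lee \cite{KL}. Recently Legros \cite{L} gave a computer-assisted proof of the conjecture for $\mathcal F$, where the bound is attained. There is a norm-preserving embedding of $\g$ in $\mathcal F$ \cite[\S4]{FN}, so Frenkel's bound holds for $\g$ too, and it is the strongest earlier bound by the norm that we know for $\g$. Its logarithm grows like $\pi\sqrt{2D/3}$. We will see that the correct rate for $\g$ is $\pi\sqrt{D/3}$, and we will find the exact maximum for each $D$.

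In Section 2 we attach to each root $u$ of norm $-2D<0$ a definite binary quadratic form of discriminant $-D$, whose minimum we denote by $\mu(u)$. In Section 3 we show that the roots with $\mu(u)=1$ have multiplicity
\begin{equation}\label{eq:c}
c(D)=\sum_{j\ge 1}p_2\Big(\frac{3D+4-j^2}{12}\Big).
\end{equation}
Here $\sum_n p_2(n)q^n=\prod_{j\ge1}(1-q^j)^{-2}$, and $p_2$ vanishes off $\Z_{\ge0}$. Section 4 is devoted to a uniform estimate for the powers of a certain Jacobi form. In Section 5 we prove our main result, Theorem \ref{thm:main}, which says that
$$\mult(u)=c(D)\ \hbox{ if }\mu(u)=1,\qquad \mult(u)\le \tfrac{14}{15}\,c(D)\ \hbox{ if }\mu(u)>1,$$
and identifies the roots that attain the second bound. Thus $c(D)$ is the largest multiplicity at norm $-2D$. In Corollary \ref{cor:heegner} we list the norms on which the multiplicity is constant: they are $2$, $0$, and nine others. (For the corresponding question about $\mathcal F$, see \cite[\S8]{CKMN}.) Finally, in Theorem \ref{thm:min} we show that $\log\big(c(D)/\mult(u)\big)$ lies between two positive constant multiples of $\mu(u)-1$.

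The decomposition by level and the comparison with a free Lie algebra go back to \cite{FF} (see also \cite{BB}), and Legros uses that comparison for the roots of $\mathcal F$ whose depth is at least 165 times their level. The new ingredient here is Proposition \ref{prop:est}. It is accurate enough to make the comparison effective at all levels and depths, and it leaves only seven roots to be examined individually.

\section{Roots and binary quadratic forms}

Root multiplicities are the same over every field of characteristic zero, so we work over $\mathbb C$. Let $L=\Z x\oplus\Z y\oplus\Z z$ carry the form $(\,,\,)$ given by \eqref{eq:CM}. The roots of $\g$ are the nonzero $u\in L$ with $(u,u)\le2$ \cite[Prop.~5.10]{K}. The multiplicity $\mult(u)=\dim\g_u$ is invariant under $-1$, the Weyl group $W=\langle r_x,r_y,r_z\rangle$, and the group $S_3$ of permutations of $x,y,z$. We use coordinates of the kind found in \cite{FF} and \cite{GN}.

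\begin{definition}\rm
For $n,l,m\in\Z$ let
$$[n,l,m]=(n+m-l)x+ny+mz .$$
For $u=[n,l,m]$, we call $m$ the {\it level} of $u$ and put
$$Q_u(s,t)=ns^2+lst+mt^2,\qquad D(u)=4nm-l^2=-\tfrac12(u,u).$$
If $D(u)>0$, the {\it minimum} $\mu(u)$ is the least value of $|Q_u|$ on $\Z^2\setminus\{0\}$. We say that $u$ is {\it reduced} if $0\le l\le m\le n$ and $m\ge1$.
\end{definition}

The values of $D(u)$ on roots are the integers $D\ge-1$ with $D\equiv0,3\pmod 4$. A root with $D(u)>0$ is positive precisely when $Q_u$ is positive definite.

\begin{lemma}\label{lem:red}
Every positive root $u$ with $D=D(u)>0$ is equivalent under $S_3\ltimes W$ to a reduced root $[n,l,m]$. Moreover $m=\mu(u)$ and $D\ge3nm\ge 3m^2$.
\end{lemma}

\pf The group is generated by $r_x$, $(y\,z)$, $(x\,y)$, and these send $[n,l,m]$ to
\begin{equation}\label{eq:gens}
[n,-l,m],\qquad [m,l,n],\qquad [n+m-l,\,2m-l,\,m].
\end{equation}
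They act on $Q_u$ by replacing $(s,t)$ with $(-s,t)$, $(t,s)$, $(-s,s+t)$, and these substitutions generate ${\rm GL}_2(\Z)$. The assertion is now Gauss reduction. \qed

\section{The roots of level one}

Let $e_x,e_y,e_z$ be the Chevalley generators of the positive part $\mathfrak n_+$ of $\g$. The subalgebra $\mathfrak a$ generated by $e_x,e_y$ is the positive part of an affine algebra of type ${\rm A}_1^{(1)}$. Let $\mathcal V=U(\mathfrak a)e_z$ be the sum of the root spaces of level one. In characters we record the degree $[n,l,m]$ by the monomial $q^n\xi^l$, and we write $\chi$ for the character of $\mathcal V$.

The space $\mathcal V$ is an integrable lowest weight module for the affine algebra, and its lowest weight takes the value $-2$ on both simple coroots. In the Weyl-Kac formula \cite[\S10.4]{K} the numerator is therefore the denominator with all exponents tripled. This gives
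\begin{equation}\label{eq:chi}
\chi=(\xi+1+\xi^{-1})\prod_{j\ge1}\ \prod_{r=-1}^{1}\big(1+\xi^rq^j+\xi^{2r}q^{2j}\big).
\end{equation}
The coefficients of $\chi$ are given by classical string functions (compare \cite{KP}). We include a derivation of the form we need.

\begin{lemma}\label{lem:one}
With $c$ as in \eqref{eq:c}, we have $\chi=\sum_{n,l}c(4n-l^2)\,q^n\xi^l$.
\end{lemma}

\pf By \eqref{eq:gens}, the coefficient of $q^n\xi^l$ in $\chi$ depends only on $4n-l^2$. So $\chi$ is a combination of $\Theta_0=\sum_{l\ {\rm even}}q^{l^2/4}\xi^l$ and $\Theta_1=\sum_{l\ {\rm odd}}q^{l^2/4}\xi^l$ over the field of Laurent series in $q^{1/4}$. The same is true of
$$\Sigma=\sum_{a_1+a_2+a_3=1}q^{(a_1^2+a_2^2+a_3^2-1)/2}\,\xi^{a_1-a_3}
=\sum_{\substack{j\ge1,\ 3\nmid j\\ l\equiv j\ (2)}}q^{(j^2-4)/12+l^2/4}\,\xi^l ,$$
where the $a_i$ are integers, $j=|3a_2-1|$, and $l=a_1-a_3$. Let $\omega$ be a primitive cube root of unity. A cyclic shift of the $a_i$ changes $a_1-a_3$ by $1$ modulo $3$, so $\Sigma$ vanishes at $\xi=\omega$. So does $\chi$, but $\Theta_0$ does not. Hence $\Sigma/\chi$ is independent of $\xi$.

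Put $E_k=\prod_{j\ge1}(1-q^{kj})$. At $\xi=\sqrt{-1}$, equation \eqref{eq:chi} and the triple product identity give
$$\chi=\frac{E_2E_3E_{12}}{E_1E_4E_6},\qquad
\Sigma=\sum_{k\in\Z}(-1)^kq^{k^2}\sum_{k\in\Z}q^{3k^2+2k}=\frac{E_1^2}{E_2}\cdot\frac{E_2^2E_3E_{12}}{E_1E_4E_6}.$$
Thus $\chi=\Sigma/E_1^2$, which is the claim. \qed
\medskip

Since $p_2(0),\dots,p_2(7)$ are $1,2,5,10,20,36,65,110$, we have $c(-1)=c(0)=1$ and the values below. Frenkel's bound is shown for comparison.
$$\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccc}
D&3&4&7&8&11&12&15&16&19&20&23&24&27\\ \hline
c(D)&2&3&6&7&12&15&26&30&48&57&90&103&156\\
p(D+1)&5&7&22&30&77&101&231&297&627&792&1575&1958&3718
\end{array}$$

\begin{definition}\rm
Let $N_m(n,l)$ be the coefficient of $q^n\xi^l$ in $\chi^m$, and let $\mathfrak f$ be the free Lie algebra on $\mathcal V$, graded by $L$.
\end{definition}

\begin{lemma}\label{lem:free}
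For $u=[n,l,m]$ with $m\ge1$,
$$\mult(u)\le\dim\mathfrak f_u\le N_m(n,l)/m .$$
\end{lemma}

\pf The part of $\g$ of positive level is generated by $\mathcal V$, so it is a quotient of $\mathfrak f$. There are $N_m(n,l)$ words of degree $u$ in a homogeneous basis of $\mathcal V$. By Witt's formula, $m\dim\mathfrak f_u$ counts those which are not proper powers. \qed
\medskip

We will need two multiplicities exactly. For a positive root $u$ let
\begin{equation}\label{eq:M}
M(u)=\sum_{k\ge1,\ u/k\in L}\frac{\mult(u/k)}{k}.
\end{equation}

\begin{lemma}\label{lem:two}
The roots $[2,2,2]=2(x+y+z)$ and $[3,3,3]=3(x+y+z)$ have multiplicities $14$ and $132$.
\end{lemma}

\pf Write the denominator of $\g$ in variables $t_1,t_2,t_3$ corresponding to $x,y,z$. Each element of $W$ of length at least 3 contributes a monomial with some exponent at least 6. The other terms add up to $1-s+t$, where $s=t_1+t_2+t_3$ and $t=\sum_{i\ne j}t_i^3t_j$. By the denominator identity, for $k\le3$ the number $M([k,k,k])$ is the coefficient of $(t_1t_2t_3)^k$ in
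$$-\log(1-s+t)=-\log(1-s)-\frac{t}{1-s}+\frac{t^2}{2(1-s)^2}-\cdots .$$
For $k=1,2,3$ these coefficients are $2$, \ $90/6=15$, and $1680/9-60+6=132+\frac23$. Now use \eqref{eq:M}. \qed

\section{Connections with Jacobi forms}

In this section we estimate $N_m(n,l)$ uniformly in all three variables. Let $\e(s)=e^{2\pi is}$, $q=\e(\tau)$, $\xi=\e(v)$, and
$$\vartheta(\tau,v)=q^{1/8}(\xi^{1/2}-\xi^{-1/2})\prod_{j\ge1}(1-q^j)(1-\xi q^j)(1-\xi^{-1}q^j).$$
Define
\begin{eqnarray}
\Phi&=&\frac{\vartheta(3\tau,3v)}{\vartheta(\tau,v)}\ =\ q^{1/4}\chi,\nonumber\\
\Psi&=&\frac{\vartheta(\tau/3,v)}{\vartheta(\tau,v)}\ =\ q^{-1/12}\prod_{j\ge1,\ 3\nmid j}\ \prod_{r=-1}^1(1-\xi^rq^{j/3}).\label{eq:Psi}
\end{eqnarray}
For $\gamma=\left[\begin{smallmatrix}a&b\\ k&d\end{smallmatrix}\right]\in{\rm SL}_2(\Z)$ we use the action of weight 0 and index 1,
$$(\Phi|\gamma)(\tau,v)=\e\Big(\frac{-kv^2}{k\tau+d}\Big)\,\Phi\Big(\gamma\tau,\frac v{k\tau+d}\Big).$$
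Let $S=\left[\begin{smallmatrix}0&-1\\ 1&0\end{smallmatrix}\right]$ and $T=\left[\begin{smallmatrix}1&1\\ 0&1\end{smallmatrix}\right]$.

\begin{lemma}\label{lem:cusps}
We have $\Phi|S=3^{-1/2}\Psi$. Up to a constant of absolute value $1$, the function $\Phi|\gamma$ equals $\Phi$ if $3\mid k$, and equals $3^{-1/2}\Psi(\tau+j,v)$ for some $j\in\{0,1,2\}$ if $3\nmid k$.
\end{lemma}

\pf The function $\vartheta$ transforms under ${\rm SL}_2(\Z)$ with weight $\frac12$, index $\frac12$, and a multiplier of absolute value 1. For the first assertion apply this law for $S$ at $(\tau/3,v)$ and at $(\tau,v)$. If $3\mid k$, apply it for $\left[\begin{smallmatrix}a&3b\\ k/3&d\end{smallmatrix}\right]$ at $(3\tau,3v)$ and for $\gamma$ at $(\tau,v)$. If $3\nmid k$, then $\gamma\in\Gamma_0(3)ST^j$ for some $j\in\{0,1,2\}$. \qed
\medskip

Fix $m\ge1$. Each $(\Phi|\gamma)^m$ obeys the elliptic law of index $m$, so by \cite[\S5]{EZ} it has a theta decomposition
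$$(\Phi|\gamma)^m=\sum_{-m<r\le m}h^\gamma_r(\tau)\sum_{s\equiv r\ (2m)}q^{s^2/4m}\xi^s .$$
Write $h_l$ for $h_l^\gamma$ when $\gamma=1$, reading $l$ modulo $2m$. With $D=4nm-l^2$, the number $N_m(n,l)$ is the coefficient of $q^\nu$ in $h_l$, where
$$\nu=\frac{D+m^2}{4m}.$$
For $k>0$ the transformation law of the theta series gives
\begin{equation}\label{eq:law}
\big(-i(k\tau+d)\big)^{1/2}\,h_l(\gamma\tau)=\sum_{-m<r\le m}U_{lr}(\gamma)\,h^\gamma_r(\tau),
\end{equation}
where the matrix $U(\gamma)$ is unitary and $U_{lr}(S)=(2m)^{-1/2}\e(lr/2m)$. Expand the right side of \eqref{eq:law} as $\sum_\lambda b_\gamma(\lambda)q^{-\lambda}$. The next lemma is the exact formula of Rademacher and Zuckerman in weight $-\frac12$ (see \cite{Z}, and \cite{MM} for Jacobi forms).

\begin{lemma}\label{lem:rad}
For coprime $a,k$ with $0\le a<k$, choose $\gamma$ with first column $(a,k)$, taking $\gamma=S$ when $k=1$. If $\nu>0$, then
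$$N_m(n,l)=\sum_{k,a}\frac{2\pi}k\sum_{\lambda>0}b_\gamma(\lambda)\,\e\Big(\frac{d\lambda-a\nu}k\Big)\Big(\frac\lambda\nu\Big)^{3/4}I_{3/2}\Big(\frac{4\pi\sqrt{\lambda\nu}}k\Big).$$
\end{lemma}

\pf We check that the proof for $p(n)$ in \cite[Ch.~5]{A} applies. Integrate the periodic function $h_lq^{-\nu}$ along the Ford circles of order $K$. On the circle at $a/k$ write the variable as $a/k+iw/k^2=\gamma\tau$, where $\tau=-d/k+i/w$. Then $h_l(\gamma\tau)=(w/k)^{1/2}\sum_\lambda b_\gamma(\lambda)\e(-\lambda\tau)$. By Lemma \ref{lem:cusps} and unitarity, the part of this sum with $\lambda\le0$ is bounded for ${\rm Re}(1/w)\ge1$, uniformly in $\gamma$. For the same reason the positive $\lambda$ lie in a fixed finite set and have bounded coefficients. Therefore discarding the terms with $\lambda\le0$, and completing the arcs to circles in the others, costs $O(K^{-1/2})$. The integrals over the circles are the stated Bessel terms. Let $K\to\infty$. \qed

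\begin{definition}\rm
Let $\kappa=\pi/\sqrt3$ and
$$f(t)=\frac{e^{\kappa\sqrt t}}{3t}\Big(1-\frac1{\kappa\sqrt t}\Big).$$
With $X=\kappa\sqrt{D+m^2}$, let
$$\varepsilon_m(D)=3\sqrt m\,e^{-X/2}+\exp\big(3.01\,m\,e^{-2X/m}\big)-1 .$$
\end{definition}

\begin{proposition}\label{prop:est}
If $m\ge1$ and $D=4nm-l^2\ge\max\{24,3m^2\}$, then
$$\left|\frac{N_m(n,l)}{m\,3^{-(m-1)/2}f(D+m^2)}-1\right|\le\varepsilon_m(D).$$
In particular $c(D)\sim e^{\kappa\sqrt D}/(3D)$ as $D\to\infty$ with $D\equiv0,3\pmod4$.
\end{proposition}

\pf The hypothesis gives $X\ge9$ and $X\ge2\kappa m$. We first locate the terms with $\lambda>0$ in Lemma \ref{lem:rad}. By Lemma \ref{lem:one} each monomial $q^t\xi^r$ of $\Phi$ has $r^2\le4t$, so each monomial of $\Phi^m$ has $r^2\le4mt$. Hence there are no such terms when $3\mid k$. For the other $k$, write
$$\Psi^m=\sum_{j\ge0}\ \sum_{|r|\le j}\alpha_{j,r}\,q^{j/3-m/12}\xi^r,\qquad \alpha_{0,0}=1 .$$
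By Lemma \ref{lem:cusps}, the pair $(j,r)$ with $-m<r\le m$ contributes to $h_r^\gamma$ a multiple of $q^{-\lambda}$, where $\lambda=m/12-j/3+r^2/4m$, with coefficient of absolute value $3^{-m/2}|\alpha_{j,r}|$. Since $|r|\le\min\{j,m\}$, the condition $\lambda>0$ forces $j<m/3$, and then
\begin{equation}\label{eq:Y}
Y:=4\pi\sqrt{\lambda\nu}=X\sqrt{1-\frac{4j}m+\frac{3r^2}{m^2}}\ \le\ X\Big(1-\frac{2j}m\Big)=:Y_j .
\end{equation}

Recall that $I_{3/2}(s)=H(s)/\sqrt{2\pi s^3}$, where $H(s)=(s-1)e^s+(s+1)e^{-s}$. Put $\Lambda=3^{-m/2}m\,\pi^{-1}(D+m^2)^{-3/2}$. The term indexed by $k,a,j,r$ has absolute value
$$\Lambda\,|\alpha_{j,r}|\,\sqrt{2m}\,|U_{lr}(\gamma)|\,\sqrt k\,H(Y/k).$$
The term with $k=1$, $j=0$ equals $\Lambda H(X)$. It differs by at most $\Lambda$ from
\begin{equation}\label{eq:mainterm}
\Lambda(X-1)e^X=m\,3^{-(m-1)/2}f(D+m^2).
\end{equation}

Next we sum over $k\ge2$ and $a$, using $|U_{lr}(\gamma)|\le1$. The function $H(s)/s^3$ is a power series with nonnegative coefficients, so $H(Y/k)\le(4/k)^3H(Y/4)$ for $k\ge4$. Also $H(s)\le se^s$. With $\varphi$ denoting Euler's function,
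$$\sum_{k\ge4,\ 3\nmid k}\frac{\varphi(k)}{k^{5/2}}=\frac{\zeta(3/2)(1-3^{-3/2})}{\zeta(5/2)(1-3^{-5/2})}-1-2^{-5/2}<0.51 .$$
Consequently
\begin{equation}\label{eq:tail}
\sum_{k\ge2,\ 3\nmid k}\varphi(k)\sqrt k\,H(Y/k)\le Y_je^{Y_j}E(Y_j),
\end{equation}
where $E(s)=0.71e^{-s/2}+8.2e^{-3s/4}$. As $X\ge9$, the error coming from $j=0$, divided by \eqref{eq:mainterm}, is at most
$$\frac{e^{-X}+\sqrt{2m}\,XE(X)}{X-1}\le3\sqrt m\,e^{-X/2}.$$

Now suppose $1\le j<m/3$. Then $m\ge4$ and $Y_j>X/3>1.2m\ge4.8$. Since $s^{3/2}E(s)$ decreases for $s\ge3$,
$$\sqrt{2m}\,Y_jE(Y_j)\le\sqrt{5/3}\;(4.8)^{3/2}E(4.8)<4 .$$
Moreover $X-Y_j\ge4\kappa>7$. Put $\eta=e^{-2X/m}\le e^{-4\kappa}<0.00071$. By \eqref{eq:Y} and \eqref{eq:tail}, the terms belonging to $(j,r)$, including the one with $k=1$, have total absolute value at most
$$\Lambda|\alpha_{j,r}|(Y_j+4)e^{Y_j}\le\Lambda(X-1)e^X\,|\alpha_{j,r}|\,\eta^j .$$
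Finally, \eqref{eq:Psi} shows that
$$\sum_{j\ge1}\sum_r|\alpha_{j,r}|\eta^j\le\prod_{j\ge1}(1+\eta^j)^{3m}-1\le e^{3.01m\eta}-1 .$$
Adding the two errors gives the inequality. The last assertion is the case $m=1$, by Lemma \ref{lem:one}. \qed

\section{The largest multiplicity at each norm}

Let $u=[n,l,m]$ be reduced with $D=D(u)\ge24$. We apply Proposition \ref{prop:est} to $N_m(n,l)$ and to $c(D)$. With Lemma \ref{lem:free} this gives
\begin{equation}\label{eq:B}
\frac{\mult(u)}{c(D)}\le B_m(D):=R_m(D)\,\frac{1+\varepsilon_m(D)}{1-\varepsilon_1(D)},
\end{equation}
where $R_m(D)=3^{-(m-1)/2}f(D+m^2)/f(D+1)$.

\begin{lemma}\label{lem:B}
The following hold.
\begin{itemize}
\item[(i)] $B_m(D)<14/15$ for $m=2$, $D\ge28$, for $m=3$, $D\ge32$, and for $m=4$, $D\ge48$;
\item[(ii)] $B_m(D)\le e^{-(m-1)/40}<14/15$ for $m\ge5$, $D\ge3m^2$.
\end{itemize}
\end{lemma}

\pf With $s=\kappa\sqrt t$, the derivative of $\log f(t)$ is
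$$\frac{\kappa^2}2\Big(\frac1s-\frac3{s^2}+\frac1{s(s-1)}\Big),$$
which decreases for $s\ge6$. So for $m\ge2$ the function $R_m(D)$ decreases on $D\ge24$. The functions $\varepsilon_m$, $\varepsilon_1$ also decrease, and it is enough to treat the least $D$ in each case. Part (i) follows from the table below, whose entries are rounded up.
$$\begin{array}{cc|cccc}
m&D&R_m(D)&\varepsilon_m(D)&\varepsilon_1(D)&B_m(D)\\ \hline
2&28&0.8612&0.026&0.023&0.905\\
3&32&0.8956&0.020&0.017&0.930\\
4&48&0.9135&0.013&0.006&0.931
\end{array}$$

For (ii) let $D=3m^2$, $X=2\kappa m$, and $X_1=\kappa\sqrt{3m^2+1}\ge\pi m+0.52/m$. Then
$$R_m(D)=\frac{3\sqrt3}4\,3^{-m/2}e^{X-X_1}\Big(1+\frac1{3m^2}\Big)\Big(1+\frac{X-X_1}{X(X_1-1)}\Big).$$
The last two factors are at most $e^{0.067/m}$ and $e^{0.047/m}$, since $1-X_1/X<0.134$ and $X_1-1>2.9m$. Furthermore $\log(3\sqrt3/4)<0.2617$ and
$$2\kappa-\pi-\tfrac12\log3<-0.0632 .$$
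We also have $1+\varepsilon_m(D)\le e^{0.0022m+0.001}$ and $1-\varepsilon_1(D)\ge e^{-0.0013}$. Altogether,
$$\log B_m(D)\le0.264-0.061m-0.4/m\le-0.025(m-1),$$
because $0.036m+0.4/m\ge0.26$ for $m\ge5$. \qed

\begin{theorem}\label{thm:main}
Let $D\ge-1$ with $D\equiv0,3\pmod4$. The largest multiplicity of a root of $\g$ of norm $-2D$ is $c(D)$. More precisely, let $u$ be a root of norm $-2D$.
\begin{itemize}
\item[(i)] If $D\le0$, or if $D>0$ and $\mu(u)=1$, then $\mult(u)=c(D)$.
\item[(ii)] If $D>0$ and $\mu(u)\ge2$, then $\mult(u)\le\frac{14}{15}\,c(D)$, with equality if and only if $\pm u$ is in the $W$-orbit of $2(x+y+z)$.
\end{itemize}
\end{theorem}

\pf Real and isotropic roots have multiplicity 1 \cite[\S7]{BT}, and $c(-1)=c(0)=1$. Let $D>0$. By Lemma \ref{lem:red} we may assume that $u=[n,l,m]$ is reduced, with $m=\mu(u)$. If $m=1$, then $\mult(u)=c(D)$ by Lemma \ref{lem:one}. This case occurs for every $D$, since $D$ has the form $4n$ or $4n-1$.

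Suppose $m\ge2$. By \eqref{eq:B} and Lemma \ref{lem:B}, we have strict inequality in (ii) unless $m=2$, $D<28$ or $m=3$, $D<32$. This leaves the seven roots below.
$$\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccc}
u&[2,2,2]&[2,1,2]&[2,0,2]&[3,2,2]&[3,1,2]&[3,0,2]&[3,3,3]\\ \hline
D&12&15&16&20&23&24&27\\
N_2(n,l)&30&48&57&102&158&180& \\
\mult(u)\le&14&24&27&51&79&90&132\\
c(D)&15&26&30&57&90&103&156
\end{array}$$
The numbers $N_2(n,l)$ are computed from the coefficients of $q^0,q^1,q^2,q^3$ in $\chi$. By Lemma \ref{lem:one} these are the symmetric Laurent polynomials in $\xi$ with coefficient lists
$$(1,1,1),\quad(1,2,3,2,1),\quad(1,3,6,7,6,3,1),\quad(2,7,12,15,12,7,2).$$
At level two the bound shown is $\dim\mathfrak f_u$. It equals $\frac12\big(N_2(n,l)-c(D/4)\big)$ when $n,l$ are both even, and $\frac12N_2(n,l)$ otherwise. By Lemma \ref{lem:two} the entries $14$ and $132$ are the exact multiplicities. The ratio of the last two rows is $14/15$ for $[2,2,2]$ and is smaller for the other six roots. Since $S_3$ fixes $[2,2,2]$, the result follows. \qed
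\medskip

We can now say at which norms all roots share one multiplicity, as the isotropic roots do.

\begin{corollary}\label{cor:heegner}
For $D$ as in Theorem \ref{thm:main}, all roots of $\g$ of norm $-2D$ have the same multiplicity if and only if
$$D\in\{-1,\,0,\,3,\,4,\,7,\,8,\,11,\,19,\,43,\,67,\,163\}.$$
\end{corollary}

\pf Let $D>0$. By Theorem \ref{thm:main}, the condition says that every positive definite integral form of discriminant $-D$ represents 1. Equivalently, there is no imprimitive form of this discriminant and there is only one class of primitive forms. This means that $-D$ is the discriminant of an imaginary quadratic field of class number one. By the theorem of Heegner, Baker, and Stark \cite{S}, there are exactly nine such fields, and they correspond to the positive $D$ listed. \qed

\section{The multiplicity and the minimum}

In this section we describe how $\mult(u)/c(D)$ depends on $\mu(u)$. We begin with a lower bound, which comes from Peterson's recursion (\cite[Exercise 11.11]{K}, \cite{KKO}). Extend \eqref{eq:M} to all nonzero $u\in\Z_{\ge0}x+\Z_{\ge0}y+\Z_{\ge0}z$, and let ${\rm ht}(u)$ be the sum of the coefficients of $u$. The recursion reads
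\begin{equation}\label{eq:pet}
2\big(D(u)+{\rm ht}(u)\big)M(u)=-\sum_{u'+u''=u}(u',u'')M(u')M(u'').
\end{equation}
For a positive root $u$ with $D=D(u)>0$, put $Z(u)=De^{-\kappa\sqrt D}M(u)$. This function is invariant under $S_3\ltimes W$.

\begin{lemma}\label{lem:split}
There are absolute constants $C,D_0>0$ with the following property. If $u=[n,l,m]$ is reduced with $m\ge2$ and $D=D(u)\ge D_0$, then
$$Z(u)\ge\frac{Z(u')Z(u'')}{Cm}$$
for some roots $u',u''$ of negative norm and of levels $\lfloor m/2\rfloor$, $\lceil m/2\rceil$.
\end{lemma}

\pf We claim that $(u',u'')\le0$ in every nonzero term of \eqref{eq:pet}. If $u',u''$ are both imaginary roots, this holds because $Q_{u'}$, $Q_{u''}$ are positive semidefinite. Otherwise one of them, say $u'$, has positive norm. The products of $u$ with $x,y,z$ are $-2l$, $2l-4m$, $2l-4n$, and none is positive. Hence $(u',u'')=(u',u)-(u',u')<0$. So we obtain a lower bound by keeping only some of the terms.

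Let $\sigma=\lfloor m/2\rfloor/m\in[\frac13,\frac12]$. For $u'=[n',l',\sigma m]$ and $u''=u-u'$, put $\lambda=l'-\sigma l$ and $\beta=4m(n'-\sigma n)-2l\lambda$. Then
$$D(u')=\sigma^2D+\sigma\beta-\lambda^2,\qquad D(u'')=(1-\sigma)^2D-(1-\sigma)\beta-\lambda^2 .$$
Keep the terms with $|\lambda|\le D^{1/4}$ and $|\beta|\le D^{3/4}$. Since $m\le\sqrt{D/3}$, for large $D$ there are at least $D^{1/4}\cdot D^{3/4}/(4m)$ of them. In each one, the numbers $D(u')$, $D(u'')$, and $-(u',u'')=D-D(u')-D(u'')$ lie between $D/10$ and $D$. Also
$$\sqrt{D(u')}+\sqrt{D(u'')}=\sqrt D+O(1)$$
with an absolute implied constant, because the terms linear in $\beta$ cancel. Since ${\rm ht}(u)\le4n\le D$, the result follows from \eqref{eq:pet} on choosing the retained pair with the least $Z(u')Z(u'')$. \qed

\begin{theorem}\label{thm:min}
Let $u$ range over the roots of $\g$ with $D=D(u)>0$, and let $m=\mu(u)$.
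\begin{itemize}
\item[(i)] There is an absolute constant $\delta>0$ such that
$$\delta^{\,m-1}\le\frac{\mult(u)}{c(D)}\le(0.98)^{m-1}.$$
\item[(ii)] For fixed $m$, the ratio $\mult(u)/c(D)$ tends to $3^{-(m-1)/2}$ as $D\to\infty$.
\end{itemize}
\end{theorem}

\pf We may assume that $u=[n,l,m]$ is reduced.

(i) The upper bound follows from Theorem \ref{thm:main} for $m\le4$, as $14/15<(0.98)^3$. It follows from \eqref{eq:B} and Lemma \ref{lem:B}\,(ii) for $m\ge5$.

For the lower bound let $A=9C/2$. By Proposition \ref{prop:est}, $Z$ is bounded away from zero on the reduced roots with $m=1$. There are finitely many reduced roots with $D<D_0$. So we can choose $B\ge1$ such that
\begin{equation}\label{eq:Z}
Z(u)\ge Ame^{-Bm}
\end{equation}
in both of these cases. The minimum of a positive root is at most its level, the function $me^{-Bm}$ decreases for $m\ge1$, and $\lfloor m/2\rfloor\lceil m/2\rceil\ge2m^2/9$ for $m\ge2$. Hence Lemma \ref{lem:split} gives \eqref{eq:Z} for all $u$, by induction on $m$.

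If $u/k\in L$, then $\g_{u/k}$ generates a free Lie algebra \cite[Cor.~11.12]{K}, whose component of degree $k$ has dimension at least $\mult(u/k)-1$. Thus $\mult(u/k)\le2\mult(u)$, and so $M(u)\le2m\mult(u)$. By \eqref{eq:Z} and Proposition \ref{prop:est}, the ratio $\mult(u)/c(D)$ is at least an absolute positive constant times $e^{-Bm}$. The ratio is 1 when $m=1$, so a suitable $\delta$ exists.

(ii) Fix $l$ as well as $m$, and let $n\to\infty$. By Proposition \ref{prop:est},
$$N_m(n,l)/m\sim3^{-(m-1)/2}c(D),\qquad\log N_m(n,l)\sim2\pi\sqrt{nm/3}.$$
It remains to show that both inequalities of Lemma \ref{lem:free} are asymptotic equalities.

In $\mathfrak a\ltimes\mathfrak f$, let $\mathcal R$ be the $\mathfrak a$-submodule generated by $(\ad e_z)^3e_x$ and $(\ad e_z)^3e_y$, and let $\mathcal I$ be the ideal of $\mathfrak f$ generated by $\mathcal R$. The algebra $(\mathfrak a\ltimes\mathfrak f)/\mathcal I$ is generated by $e_x,e_y,e_z$ and satisfies the Serre relations. It is therefore a quotient of $\mathfrak n_+$ \cite[Thm.~9.11]{K}, and $\mult(u)\ge\dim\mathfrak f_u-\dim\mathcal I_u$. The part of $\mathcal I$ of level $m$ is zero for $m<3$, and is a quotient of $\mathcal V^{\otimes(m-3)}\otimes\mathcal R$ for $m\ge3$.

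Evaluate characters at $q=e^{-t}$, $\xi=e^{t/2}$, with $t\to0^+$. The character of $U(\mathfrak a)$ becomes
$$P(t)=\prod_{j\ge1}(1-e^{-(j-1/2)t})^{-2}(1-e^{-jt})^{-1},\qquad\log P(t)\sim\frac{\pi^2}{2t}.$$
The character of $\mathcal R$ is $O(P(t))$, and $\chi=e^{t/2}P(t)/P(3t)$ satisfies $\log\chi\sim\pi^2/(3t)$. A single term of a character is at most its value. Choosing $t$ optimally, we obtain for $m\ge3$
$$\dim\mathcal I_u\le\exp\Big((2\pi+o(1))\sqrt{n(m/3-1/2)}\Big).$$
In the same way, the number $N_{m/k}(n/k,l/k)$ of words of degree $u$ that are $k$th powers is at most $\exp\big((2\pi/k+o(1))\sqrt{nm/3}\big)$. For $2\le k\le m$ these numbers, like $\dim\mathcal I_u$, are $o(N_m(n,l))$. The result follows. \qed

\begin{remark}\rm
Both bounds in Theorem \ref{thm:main} are attained, but we do not claim that the constants in Theorem \ref{thm:min}\,(i) are optimal. By Theorem \ref{thm:min}\,(ii) one cannot take $\delta>3^{-1/2}$, and the root $2(x+y+z)$ shows that $0.98$ cannot be lowered below $14/15$. We have not determined whether $3^{-1/2}$ and $14/15$ are themselves admissible.
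\end{remark}

\end{document}
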